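# Surface energy and the null energy condition on a rotating null horizon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beltracchi, Gondolo and Mottola expressed the surface stress of a rotating horizon, at which two different geometries are joined, through the jumps of the surface gravity and of the angular momentum density. We show that the singular curvature of such a junction contains one more tensor. Its trace is a surface energy density and its trace-free part is an impulsive gravitational wave. In any dimension, and without axial symmetry, this tensor measures the failure of a weighted mean of the two horizons to satisfy the equation of an extremal horizon. The surface can obey the null energy condition exactly when the principal eigenvalue $\sigma$ of an elliptic operator on the horizon is nonpositive. The same number decides whether the junction is a limit of smooth configurations. If $\sigma<0$ and both geometries obey the null energy condition, they can be joined by arbitrarily thin, smooth, stationary, horizonless layers that obey it too. If $\sigma>0$ they cannot. For a Kerr exterior of any subextremal spin, and an interior that rotates no more strongly at the horizon, the surface tension is at most the mass times the largest interior energy density there.

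## I. Introduction

The theory of surface layers in general relativity goes back to Lanczos [1]. Israel [2] gave it a geometric form for timelike and spacelike surfaces, and Barrabès and Israel extended it to null surfaces [3,4]. A null layer is the defining feature of the gravastar of Mazur and Mottola [5], in which a static patch of de Sitter space meets the Schwarzschild exterior at their common horizon.

Beltracchi, Gondolo and Mottola (BGM) treated the rotating version of this junction [6], and applied it to slowly rotating gravastars [7]. For stationary, axisymmetric, circular metrics in four dimensions they found

$$
\begin{aligned}
8\pi\mathcal S^t{}_t&=-\omega_H[\mathcal J], & 8\pi\mathcal S^t{}_\phi&=[\mathcal J], \qquad 8\pi\mathcal S^\theta{}_\theta=[\kappa],\\
8\pi\mathcal S^\phi{}_t&=-\omega_H[\kappa]-\omega_H^2[\mathcal J], & 8\pi\mathcal S^\phi{}_\phi&=[\kappa]+\omega_H[\mathcal J].
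\end{aligned}\tag{1.1}
$$

Here $\kappa$ is the surface gravity, $\mathcal J/8\pi$ is the angular momentum density, $\omega_H$ is the angular velocity, and brackets denote the exterior value minus the interior one. BGM also concluded that the junction carries no gravitational shock wave.

Two questions remain. Equation (1.1) was derived in coordinates that do not cover the horizon, so it may not give all of the singular curvature. It also places no restriction on the geometries being joined, so it does not say which junctions can be the limit of a physical boundary layer.

Some related results are known. Lemos and Zaslavskii found surface stresses of the type (1.1) for bodies approaching their own horizon [8]. Spherical shells on a horizon appear in [3], and recently in [9]. Blau and O'Loughlin studied the freedom of sliding one horizon along the other [10]. Manzano and Mars classified the matchings of Killing horizons and gave the shell tensor in terms of extrinsic data [11]. Their detailed analysis concerns horizons containing bifurcation surfaces, for which the pressure vanishes. Pointwise energy conditions for null shells are given by Maeda [12], and the stability operator of a single Killing horizon was analyzed by Mars [13]. To our knowledge, none of this work decides when two horizons can be joined with positive energy, or when the junction is a limit of horizonless metrics obeying an energy condition. We answer both questions.

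Section II sets up the geometry, and Sec. III treats the spherical case. Section IV derives the complete surface tensor. Section V reduces the null energy condition (NEC) to an eigenvalue inequality. Section VI shows that this inequality governs the existence of smooth layers, using a curvature calculation given in the Appendix. Section VII applies the results to Kerr, and Sec. VIII summarizes them. We set $G=c=1$ and use the signature $(-+\cdots+)$.

## II. Killing Horizon Geometry and Metric

Let $(\mathcal M_\pm,g_\pm)$ be spacetimes of the same dimension, at least four. Each is smooth up to a boundary $\mathcal H\simeq\mathbb R\times B$, which is a Killing horizon of a field $\ell$. The section $B$ is closed and connected. A choice of section defines Gaussian null coordinates, in which

$$
g=-f\,dv^2+2\,dv\,(d\lambda+h_A\,dx^A)+g_{AB}\,dx^Adx^B,\qquad \ell=\partial_v .\tag{2.1}
$$

The exterior is $\lambda\ge0$, the interior is $\lambda\le0$, and $-\partial_\lambda$ is future directed. On either side

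$$
f=2\kappa\lambda+O(\lambda^2),\qquad h=-2\lambda\varpi+O(\lambda^2),\qquad g_{AB}=\gamma_{AB}+2\lambda\chi_{AB}+O(\lambda^2),\tag{2.2}
$$

where $\varpi$ is the rotation (Hájíček) one-form. We assume that the surface gravities are constant and that

$$
\kappa_+>0>\kappa_- .\tag{2.3}
$$

Thus $\ell$ is timelike on both sides of $\mathcal H$, as in a gravastar. Only a collar around $\mathcal H$ in which this holds will be used. The metrics of BGM with regular nondegenerate horizons are of this kind, with $\ell=\partial_t+\omega_H\partial_\phi$ and $\varpi_\phi=-\mathcal J$.

Let $D$ be the connection of $\gamma$ and ${}^\gamma\!R_{AB}$ its Ricci tensor. On a Killing horizon the spacetime Ricci tensor obeys the standard identity [14,11]

$$
R_{AB}={}^\gamma\!R_{AB}-2\kappa\chi_{AB}-2D_{(A}\varpi_{B)}-2\varpi_A\varpi_B .\tag{2.4}
$$

The bulk energy density at the horizon is $\rho=T(\ell,-\partial_\lambda)=\gamma^{AB}R_{AB}/16\pi$. Moving the section to $v=\Phi(x)$ leaves $\gamma$ and $R_{AB}$ unchanged, while

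$$
\varpi\to\varpi+\kappa\,d\Phi .\tag{2.5}
$$

Suppose that the two sections are isometric, and fix an isometry. Identifying points with equal $(v,x)$ gives a nondegenerate Lipschitz metric $g$, whose curvature is a well-defined distribution [15]. Two freedoms remain.

1. One section can be shifted relative to the other. We call the choice of this shift the *gluing*.
2. The interior Killing field can be multiplied by a positive constant. This rescales $\kappa_-$ and leaves $\varpi_-$, $R^-_{AB}$ and $\rho_-$ unchanged.

## III. The Spherical Horizon Surface

The spherical case shows what is absent from (1.1). Join Schwarzschild with horizon radius $R=2M$ to a de Sitter patch with $f=(1-r^2/R^2)/j^2$. The constant $j$ sets the rate of the interior clock, and $j=2$ in [5]. Then $dr/d\lambda$ equals $1$ outside and $j$ inside, while $\kappa_+=1/2R$ and $\kappa_-=-1/jR$. In the coordinates (2.1),

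$$
R_{\lambda\lambda}=-\frac2r\frac{d^2r}{d\lambda^2}=\frac{2(j-1)}R\,\delta(\lambda).
$$

Besides the tension $\tau=[\kappa]/8\pi$, the surface therefore has a stress $\mu\,\ell\otimes\ell$, with

$$
\tau=\frac{j+2}{16\pi jR},\qquad \mu=\frac{j-1}{4\pi R}.\tag{3.1}
$$

(Following [5,6], "tension" means a positive tangential pressure.) The NEC requires $j\ge1$, which bounds $\tau$ by $3/16\pi R$.

## IV. The Complete Stress Tensor of a Rotating Horizon

Only second derivatives in $\lambda$ produce a $\delta$-function. With $g'=\partial_\lambda g$ and $n=d\lambda$, the singular part of the Riemann tensor is

$$
R_{abcd}=\tfrac12\big(n_bn_c[g'_{ad}]+n_an_d[g'_{bc}]-n_an_c[g'_{bd}]-n_bn_d[g'_{ac}]\big)\,\delta(\lambda).\tag{4.1}
$$

By (2.2), $[g'_{vv}]=-2[\kappa]$, $[g'_{vA}]=-2[\varpi_A]$ and $[g'_{AB}]=2[\chi_{AB}]$. Contraction gives the Barrabès–Israel tensor $T^{ab}=S^{ab}\delta(\lambda)$, with components

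$$
8\pi S^{AB}=[\kappa]\gamma^{AB},\qquad 8\pi S^{vA}=-[\varpi^A],\qquad 8\pi S^{vv}=-[\operatorname{tr}\chi].\tag{4.2}
$$

The last two depend on the common section. Since $[\kappa]>0$, we can complete the square by defining

$$
Z=\frac{[\varpi]}{[\kappa]},\qquad e_A=\partial_A-Z_A\ell,\qquad \Xi_{AB}=-[\chi_{AB}]-[\kappa]Z_AZ_B .\tag{4.3}
$$

Then $[g'](\ell,e_A)=0$ and $[g'](e_A,e_B)=-2\Xi_{AB}$. Let $\underline\ell$ be the null vector orthogonal to the $e_A$ with $g(\ell,\underline\ell)=-1$. Up to symmetries, the only components of (4.1) in this frame are

$$
R(\underline\ell,\ell,\underline\ell,\ell)=[\kappa]\,\delta(\lambda),\qquad R(\underline\ell,e_A,\underline\ell,e_B)=\Xi_{AB}\,\delta(\lambda).\tag{4.4}
$$

The trace-free part of $\Xi$ is a component of the Weyl tensor that $S$ does not determine. It is an impulsive wave in the sense of [4].

We now eliminate the extrinsic quantities $\chi_\pm$. Define

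$$
w=\frac{|\kappa_-|}{[\kappa]}\in(0,1),\qquad \kappa_*=\frac{\kappa_+|\kappa_-|}{[\kappa]},\qquad \bar u=w\,u_++(1-w)\,u_-
$$

for any horizon quantity $u$, and write $X=\bar\varpi$. This is the weighting for which $\bar\kappa=0$. We have

$$
\kappa_*[\chi]=w\kappa_+\chi_++(1-w)\kappa_-\chi_-,\qquad \kappa_*/[\kappa]=w(1-w).
$$

Insert (2.4) for each side into (4.3), and use

$$
\overline{\varpi\otimes\varpi}-w(1-w)\,[\varpi]\otimes[\varpi]=X\otimes X .
$$

This proves our first result.

**Theorem 1.** *The surface stress tensor is*

$$
S=\tau\,\gamma^{AB}e_A\otimes e_B+\mu\,\ell\otimes\ell,\qquad \tau=\frac{[\kappa]}{8\pi},\qquad \mu=\frac{\operatorname{tr}\Xi}{8\pi},\tag{4.5}
$$

*and the full singular curvature is (4.4), where*

$$
\kappa_*\,\Xi_{AB}=D_{(A}X_{B)}+X_AX_B+\tfrac12\big(\bar R_{AB}-{}^\gamma\!R_{AB}\big).\tag{4.6}
$$

*In particular*

$$
8\pi\kappa_*\mu=\operatorname{div}X+|X|^2-\tfrac12{}^\gamma\!R+8\pi\bar\rho .\tag{4.7}
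$$

Because $\bar\kappa=0$, a common shift of the two sections changes neither $X$ nor $\Xi$. Comparison with (2.4) shows that $\Xi=0$ exactly when the mean data satisfy the equation of an extremal horizon. In the spherical case $X=0$ and $1-w=j/(j+2)$, and (4.7) reproduces (3.1).

To recover (1.1), assume axial symmetry and use a common shift to remove $[\varpi_\theta]$. Then $e_\theta=\partial_\theta$ and $e_\phi=\partial_\phi+\ell\,[\mathcal J]/[\kappa]$. Lowering one index of (4.5) with the induced metric of $\mathcal H$ gives exactly (1.1).

That metric annihilates $\ell$, so $\mu$ is lost when the index is lowered. The components found by BGM are thus correct, but they account for all of the singular curvature only if $\Xi=0$.

## V. The Null Energy Condition and the Stability Operator

For a null vector $k$, Eq. (4.5) gives $S(k,k)\ge\mu\,g(k,\ell)^2$, with equality for $k=\underline\ell$. The surface therefore obeys the NEC if and only if $\mu\ge0$, in agreement with [12].

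Unlike $\tau$, the energy density depends on the gluing. Shift the exterior section alone by $\Phi$ and put $u=e^{\kappa_*\Phi}$. By (2.5), $X\to X+d\ln u$, so (4.7) becomes

$$
8\pi\kappa_*\mu=-\frac{Lu}{u},\qquad
L=-\Delta-2X\cdot D+\tfrac12{}^\gamma\!R-8\pi\bar\rho-\operatorname{div}X-|X|^2 .\tag{5.1}
$$

For $w=1$ and $w=0$ this is the stability operator of the exterior and of the interior horizon, respectively [13].

By Lemma 4.1 of [16], $L$ has a real principal eigenvalue $\sigma$, and both $L$ and its adjoint have positive eigenfunctions with this eigenvalue. Integrating $Lu$ against the adjoint eigenfunction gives

$$
\min_B\frac{Lu}u\le\sigma\le\max_B\frac{Lu}u\qquad\text{for every }u>0 .\tag{5.2}
$$

Both bounds are attained by the eigenfunction of $L$. Thus $-\sigma/8\pi\kappa_*$ is the largest value of $\min_B\mu$ over all gluings, and $\sigma$ does not depend on the gluing from which we started.

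Rescaling the interior Killing field changes only $w$ in $L$. By (5.2), $\sigma(w)$ is continuous and

$$
\sigma(w)=\max_\psi\min_B\Big\{\tfrac12{}^\gamma\!R-8\pi\bar\rho-\operatorname{div}(X+d\psi)-|X+d\psi|^2\Big\}.
$$

Since $X$ and $\bar\rho$ are affine in $w$, the expression in braces is jointly concave in $(w,\psi)$. Hence $\sigma(w)$ is concave. If $\sigma(0)<0<\sigma(1)$, it therefore has a single zero, and is negative before it and positive after it. Using $8\pi\tau=\kappa_+/(1-w)$, we obtain our second result.

**Theorem 2.** *A gluing that obeys the NEC exists if and only if $\sigma\le0$. One with $\mu>0$ everywhere exists if and only if $\sigma<0$. If $\sigma(0)<0<\sigma(1)$ and $w_*$ is the zero of $\sigma(w)$, the tensions compatible with the NEC are exactly*

$$
\frac{\kappa_+}{8\pi}<\tau\le\frac{\kappa_+}{8\pi(1-w_*)} .\tag{5.3}
$$

## VI. Smooth Horizonless Boundary Layers

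A distribution with the right sign need not be a limit of smooth metrics with the right sign. The surface tensor vanishes on $\ell$, and the bulk may be vacuum, so errors that disappear in the limit can still violate the NEC at every finite thickness.

Define an *admissible smoothing* of $g$ to be a sequence of smooth Lorentzian metrics $g_j$ on the collar such that:

- each $g_j$ has the Killing field $\ell$ and obeys the NEC;
- $g_j=g$ outside a layer that shrinks to $\mathcal H$;
- $g_j\to g$ uniformly.

No bound is imposed on the derivatives of $g_j$. The following is the principal result of this paper.

**Theorem 3.**

*(a) If $g$ has an admissible smoothing, then $\mu\ge0$.*

*(b) If $g_\pm$ obey the NEC and $\mu>0$ everywhere, then $g$ has an admissible smoothing for which $\ell$ is timelike throughout the collar. Its stress tensors converge as distributions to the bulk stress plus $S\,\delta(\lambda)$.*

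*Consequently, for two geometries obeying the NEC, some gluing has a horizonless admissible smoothing if $\sigma<0$, and no gluing has an admissible smoothing if $\sigma>0$.*

### A. Necessity

Fix $x_0\in B$, and make a common shift of the sections so that $Z(x_0)=0$. Then $8\pi\mu=-[\operatorname{tr}\chi]$ at $x_0$. The new coordinates are smooth on each side and $C^1$ across $\mathcal H$, so uniform convergence is preserved.

Choose a smooth $\Phi\le0$ on $B$ that vanishes only at $x_0$ and has zero Hessian there. For small $\eta>0$ consider the surfaces

$$
\Pi=\{\lambda=\eta,\ v=0\},\qquad \Pi'_T=\{\lambda=-\eta,\ v=T+\Phi(x)\}.
$$

Let $T_j$ be the least $T$ for which a future causal curve of $g_j$ joins $\Pi$ to $\Pi'_T$ within $|\lambda|\le2\eta$. The gradient of $v-\lambda$ has norm $-2+f+|h|^2$ in $g$, so it is uniformly timelike there for all large $j$. Causal curves parametrized by $v-\lambda$ are therefore uniformly Lipschitz, and a minimizing curve $c_j$ exists.

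The curves $x=x_0$, $dv=-b\,d\lambda$ with $b>0$ are timelike for $g$, and hence for $g_j$ when $j$ is large. So $\limsup T_j\le0$.

Every limit of the $c_j$ is causal for $g$. Along such a curve $v$ cannot decrease, and $v$ is constant only if the tangent is parallel to $\partial_\lambda$. Since $\Phi\le0$, the $c_j$ must converge to the segment $v=0$, $x=x_0$, $|\lambda|\le\eta$. In particular they eventually avoid $|\lambda|=2\eta$.

By minimality, no timelike curve near $c_j$ joins $\Pi$ to $\Pi'_{T_j}$. Hence $c_j$ is a null geodesic orthogonal to both surfaces, with no focal point of either in its interior [17]. Because $\ell$ is a Killing field, its affine tangent $k$ can be normalized by $g_j(k,\ell)=-1$ along its whole length. Near the endpoints $g_j=g$, and convergence to the segment forces $k\to-\partial_\lambda$ at both.

At an interior point of $c_j$, the null hypersurfaces generated from $\Pi$ and from $\Pi'_{T_j}$ are smooth and tangent. The first lies on or to the future of the second, since otherwise a timelike curve would join the two surfaces. Its expansion there is therefore at least that of the second [18]. By the Raychaudhuri equation and the NEC, both expansions are nonincreasing along $c_j$. It follows that the expansion of $\Pi$ at the initial point is at least that of $\Pi'_{T_j}$ at the final point.

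As $j\to\infty$ this becomes

$$
-\tfrac12g^{AB}\partial_\lambda g_{AB}\big|_{(\eta,x_0)}\ \ge\ -\tfrac12g^{AB}\partial_\lambda g_{AB}\big|_{(-\eta,x_0)} .
$$

Letting $\eta\to0$ gives $\mu(x_0)\ge0$, which proves (a).

### B. Sufficiency

We round off the corner in the metric, as is done for scalar curvature in [19]. Here, however, the thickness of the layer must vary over the horizon in a particular way. We take it proportional to the positive solution $U$ of

$$
\operatorname{div}(UY)=0,\qquad Y=d\ln U-2X .\tag{6.1}
$$

Such a solution exists for every $X$ on a closed manifold [20]. It is the function used by Dunajski and Lucietti to prove the rigidity of extremal horizons.

Let $\zeta''(s)$ be proportional to $e^{-1/(1-s^2)}$ for $|s|<1$ and zero elsewhere, with unit integral. Let $\zeta=0$ for $s\le-1$. Then $\zeta=s$ for $s\ge1$. Write $\zeta_+=s$ and $\zeta_-=0$. Since $\zeta''$ is monotone on each half of $[-1,1]$,

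$$
|\zeta-\zeta_\pm|+|\zeta'-\zeta_\pm'|\le2\zeta''\qquad\text{for }0\le\pm s\le1 .\tag{6.2}
$$

Extend the functions in (2.1) for each of $g_\pm$ smoothly across $\lambda=0$, in any way. Then $(g_+-g_-)/\lambda$ is smooth, and we set

$$
g_\varepsilon=g_-+\varepsilon^2U\,\zeta(s)\,\frac{g_+-g_-}\lambda,\qquad s=\frac\lambda{\varepsilon^2U}.\tag{6.3}
$$

This is a smooth metric of the form (2.1), equal to $g_\pm$ for $\pm s\ge1$. The family is uniformly Lipschitz and converges to $g$ uniformly and in $H^1_{\rm loc}$. Its Einstein tensors therefore converge as distributions [15].

In the layer,

$$
f=\varepsilon^2UF(s)+O(\varepsilon^4),\qquad F=2[\kappa](\zeta-ws).\tag{6.4}
$$

Since $\zeta\ge\max(s,0)$ and $\zeta(0)>0$, the function $F$ is positive. Thus $\ell$ is timelike for small $\varepsilon$.

It remains to verify the NEC. Use an orthonormal frame made of the unit vector $e_0$ along $\ell$, the unit normal $n$ to the surfaces of constant $s$, and vectors tangent to those surfaces. Up to scale, any null vector is

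$$
k=e_0+k_n\,n+\varepsilon y,\qquad k_n^2+\varepsilon^2|y|^2=1,
$$

with $y$ tangential. The Appendix shows that, when (6.1) holds,

$$
R_{ab}k^ak^b=\zeta''\,\mathcal Q(y)+\varepsilon E,\qquad
\mathcal Q=8\pi F\left\{\mu+\tau\Big|\frac{y}{\sqrt{UF}}+\frac sF\,Y\Big|^2\right\}.\tag{6.5}
$$

This holds for any profile $\zeta$ with $F>0$. The remainder $E$ is a polynomial of degree at most two in $y$. Its coefficients are smooth in $\varepsilon,s,x,k_n$ and in the three numbers $\zeta,\zeta',\zeta''$.

Since $\mu>0$ and $B$ is compact, $\mathcal Q\ge c\,(1+|y|^2)$ for some $c>0$. Also $|E|\le C(1+|y|^2)$. For $|s|\le\frac12$ the function $\zeta''$ has a positive lower bound, so (6.5) is positive for small $\varepsilon$.

For $\frac12\le\pm s\le1$, apply (6.5) also to the profile $\zeta_\pm$, which gives the metric $g_\pm$ itself. Take the $g_\pm$-null vector with the same frame components as $k$. Since $\zeta_\pm''=0$, the NEC for $g_\pm$ says that the corresponding remainder satisfies $E_\pm\ge0$. By smoothness and (6.2),

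$$
|E-E_\pm|\le C'\zeta''\,(1+|y|^2).
$$

Therefore

$$
R_{ab}k^ak^b\ge\zeta''\,(c-C'\varepsilon)(1+|y|^2)\ge0
$$

for small $\varepsilon$. This proves (b).

Equation (6.5) also shows why $\mu$ is easily missed. In the layer, the energy density plus the radial pressure stays bounded, so it adds no $\delta$-function to the tensor density used by BGM. But a light ray of unit Killing energy sees this stress multiplied by $1/f\sim\varepsilon^{-2}$, over an affine length of order $\varepsilon^2$.

## VII. Joining to the Kerr Horizon

Let the exterior be Kerr with $0\le a<M$ and horizon radius $r$. Put $R^2=r^2+a^2=2Mr$, $\Sigma=r^2+a^2\cos^2\theta$ and $z=R^2\cos\theta$. Then

$$
\gamma=\frac{dz^2}P+P\,d\phi^2,\qquad P=\frac{R^4\sin^2\theta}\Sigma,\qquad \kappa_+=\frac{r^2-a^2}{2rR^2}.
$$

We take the interior to be axisymmetric. For an axisymmetric gluing write $X=p\,dz+qP\,d\phi$. The part $p\,dz$ is exact, so the gluing can set it freely. Define

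$$
V(X)=\tfrac12{}^\gamma\!R-\operatorname{div}X-|X|^2=-\tfrac12P''-(Pp)'-P(p^2+q^2),
$$

with primes now denoting $d/dz$.

The trace-free part of $D_{(A}X_{B)}+X_AX_B$ vanishes exactly when $p'+p^2=q^2$ and $q'+2pq=0$. As in the classification of extremal horizons [21], these equations give $p+iq=1/(z-z_0)$ with $z_0\in\mathbb C$, or else $p=q=0$. For such solutions

$$
V=-\tfrac12\big(P''+2pP'+4q^2P\big).\tag{7.1}
$$

Placing $z_0$ at a complex zero of $\Sigma$ gives, up to the sign of $q$,

$$
p_0+iq_0=\frac{a(a\cos\theta+ir)}{R^2\Sigma},\qquad V=\frac{r^2-a^2}{\Sigma^2}.\tag{7.2}
$$

Consider any Kerr or Kerr–Newman horizon with these $r$ and $a$, and let $\kappa$ be its surface gravity in the usual normalization. At the horizon the frame-dragging frequency obeys $\partial_r\omega=-2a(r+\kappa\Sigma)/R^4$. Hence

$$
\mathcal J=-\frac{PR^2}{2\Sigma}\,\partial_r\omega=P\Big(q_0+\frac{a\kappa}{R^2}\Big).\tag{7.3}
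$$

### A. A bound on the tension

For $X=p_0\,dz-\mathcal J_+\,d\phi$, Eqs. (7.2) and (7.3) give

$$
V=\frac{\kappa_+(2r-\kappa_+a^2\sin^2\theta)}\Sigma=\frac{\kappa_+}M+\frac{\kappa_+(1-M\kappa_+)\,a^2\sin^2\theta}{M\Sigma}\ \ge\ \frac{\kappa_+}M .\tag{7.4}
$$

In particular $\sigma(1)\ge\kappa_+/M>0$.

Suppose that $|\mathcal J_-|\le|\mathcal J_+|$ pointwise, which includes a nonrotating interior. Then $|X_\phi|\le|\mathcal J_+|$, so $V\ge\kappa_+/M$ for the gluing with $p=p_0$. By (5.2),

$$
\sigma\ge\frac{\kappa_+}M-8\pi(1-w)\max_B\rho_- .
$$

Since $8\pi(1-w)=\kappa_+/\tau$, Theorem 2 shows that every gluing that obeys the NEC has

$$
\tau\le M\max_B\rho_- .\tag{7.5}
$$

This holds for every subextremal spin. Equality is attained by the spherical junction (3.1) with $j=1$.

### B. Vacuum-energy interiors

Let $a>0$ and $R^-_{AB}=\Lambda\gamma_{AB}$ with $\Lambda$ constant, as for a gravastar. If $\Xi=0$, then (7.1) must equal the constant $(1-w)\Lambda$. This is an identity between rational functions of $z$.

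The function $P$ has simple poles at the zeros of $\Sigma$. The triple poles of $P''$ can cancel only if $z_0$ is one of these zeros. But then $V$ is given by (7.2), which is not constant.

Thus *every axisymmetric junction of a rotating Kerr horizon to a vacuum-energy interior carries a surface energy density or an impulsive wave*. Equation (1.1) is never complete in this case.

### C. An exact threshold at every spin

Take the interior collar from just inside the inner horizon of a Kerr–Newman metric with the same $a$. Let its inner horizon be at $r$ and its outer horizon at $r_2>r$, so that its charge obeys $e^2=rr_2-a^2$. This collar satisfies the NEC, and $R^-_{AB}=e^2\gamma_{AB}/\Sigma^2$.

In the usual normalization $\kappa_-=(r-r_2)/2R^2$, so $1-w=(r^2-a^2)/e^2$. Since $\bar\kappa=0$, Eq. (7.3) gives $X_\phi=-q_0P$. With $p=p_0$, Eqs. (4.6) and (7.2) then give $\Xi=0$.

This value of $w$ is therefore $w_*$. Multiplying the interior Killing field by any factor smaller than one makes $\sigma<0$, and Theorem 3 supplies horizonless layers obeying the NEC. For any factor greater than one, no admissible smoothing exists.

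## VIII. Summary and Conclusions

The junction conditions for two Killing horizons with surface gravities of opposite sign can be applied in four steps.

1. Match the section metrics, and average the remaining horizon data with the weights for which the mean surface gravity vanishes.
2. Read off the tension, the energy density and the wave amplitude from (4.5) and (4.6).
3. Find the principal eigenvalue $\sigma$ of (5.1). If it is positive, no gluing is a limit of stationary layers obeying the NEC.
4. If it is negative, glue with the principal eigenfunction. If both sides obey the NEC, the junction is then the limit of the horizonless metrics (6.3), which obey it too.

The tension in (1.1), which was a free parameter, thereby acquires a sharp upper limit.

Degenerate horizons are excluded from these results. We have not decided whether a smoothing exists when $\mu\ge0$ has zeros. The stress of the layers is defined by Einstein's equations and is not derived from a matter model. Finally, the results concern a collar of the horizon and do not assert that a given interior has a regular center.

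## Appendix: Ricci Tensor of the Boundary Layer

Put $\xi=s/F$ and $b=sY-FZ$, and let primes denote $d/ds$. Inserting (2.2) into (6.3) gives (6.4) and

$$
d\lambda+h=\varepsilon^2U(ds+b)+O(\varepsilon^4),\qquad
g_{AB}=\gamma_{AB}+\varepsilon^2U\Big(2s\bar\chi_{AB}+\frac{F[\chi_{AB}]}{[\kappa]}\Big)+O(\varepsilon^4).
$$

Complete the square in $dv$:

$$
g_\varepsilon=-N^2(dv+\mathcal A)^2+\hat g,\qquad
\hat g=W^2ds^2+q_{AB}(dx^A+\beta^Ads)(dx^B+\beta^Bds).
$$

Here $N^2=f$, $\mathcal A=-(d\lambda+h)/f$ and $\hat g=g_{AB}dx^Adx^B+(d\lambda+h)^2/f$. Therefore

$$
\begin{gathered}
N=\varepsilon\sqrt{UF}+O(\varepsilon^3),\qquad W=\varepsilon\sqrt{U/F}+O(\varepsilon^3),\qquad \beta=\varepsilon^2Ub/F+O(\varepsilon^4),\\
q=\gamma+\varepsilon^2U\big(2s\bar\chi+F[\chi]/[\kappa]+b\otimes b/F\big)+O(\varepsilon^4),\\
\mathcal A=-ds/F-\xi Y+Z+O(\varepsilon^2).
\end{gathered}\tag{A1}
$$

All remainders are smooth, and the estimates may be differentiated in $s$ and $x$.

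With $\mathcal F=d\mathcal A$, the orthonormal Ricci components of a stationary metric are [22]

$$
\begin{gathered}
R_{00}=\frac{\hat\Delta N}N+\frac{N^2}4\mathcal F_{ij}\mathcal F^{ij},\qquad
R_{0i}=\frac{\hat\nabla^j(N^3\mathcal F_{ji})}{2N^2},\\
R_{ij}=\hat R_{ij}-\frac{\hat\nabla_i\hat\nabla_jN}N+\frac{N^2}2\mathcal F_{ik}\mathcal F_j{}^k .
\end{gathered}\tag{A2}
$$

The surfaces of constant $s$ have unit normal $n=W^{-1}(\partial_s-\beta^A\partial_A)$. Their extrinsic curvature is $K_{AB}=(\partial_sq_{AB}-2D^q_{(A}\beta_{B)})/2W=O(\varepsilon)$, with trace $H$. From (A1),

$$
nN=\tfrac12F'+O(\varepsilon^2),\qquad \mathcal F_{nA}=-\xi'Y_A/W+O(\varepsilon),\qquad \mathcal F_{AB}=O(1).
$$

The leading term of $nN$ does not depend on $x$, so $\hat\nabla_A\hat\nabla_nN=O(\varepsilon^2)$. The Gauss, Codazzi and Ricci equations then give $R_{nA}=O(1)$ and $R_{AB}=O(1)$.

Using $NW=\varepsilon^2U+O(\varepsilon^4)$ and $(F^2\xi')'=-sF''$, we also find

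$$
R_{00}=\frac{n(nN)}N+O(1)=\frac{F''}{2\varepsilon^2U}+O(1),\tag{A3}
$$

$$
R_{0A}=\frac{n(N^3\mathcal F_{nA})}{2N^2}+O(1)=\frac{sF''\,Y_A}{2\varepsilon\sqrt{UF}}+O(1),\tag{A4}
$$

$$
R_{0n}=\frac{\operatorname{div}_q(N^3\mathcal F_{\cdot\,n})}{2N^2}=\frac{F\xi'}{2U}\operatorname{div}(UY)+O(\varepsilon^2).\tag{A5}
$$

For the remaining component, use

$$
\hat R_{nn}=-nH-|K|^2-\frac{\Delta_qW}W,\qquad \hat\Delta N-\hat\nabla_n\hat\nabla_nN=\Delta_qN+H\,nN .
$$

The terms $\Delta_qN/N$ and $\Delta_qW/W$ cancel to $O(\varepsilon^2)$, because both $N$ and $W$ depend on $x$ through $\sqrt U$ at leading order. Hence

$$
R_{00}+R_{nn}=-F\,\partial_s(H/N)+F^2\xi'^2|Y|^2+O(\varepsilon^2).
$$

From (A1),

$$
\frac HN=\frac12\,\partial_s\Big(2s\operatorname{tr}\bar\chi+\frac{F[\operatorname{tr}\chi]}{[\kappa]}+\frac{s^2}F|Y|^2-2s\,Y\!\cdot\!Z+F|Z|^2\Big)-\frac{\operatorname{div}\big(U(\xi Y-Z)\big)}U+O(\varepsilon^2).
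$$

Now $[\operatorname{tr}\chi]/[\kappa]+|Z|^2=-\mu/\tau$ by (4.3), and $(s^2/F)''=2F\xi'^2-\xi^2F''$. The terms in $\xi'^2$ cancel, leaving

$$
R_{00}+R_{nn}=\frac{FF''}2\Big(\frac\mu\tau+\xi^2|Y|^2\Big)+\frac{F\xi'}U\operatorname{div}(UY)+O(\varepsilon^2).\tag{A6}
$$

The divergence terms in (A5) and (A6) cancel for ingoing rays but add for outgoing ones, and they have no definite sign. Condition (6.1) removes them.

Finally, eliminating $k_n^2$ gives

$$
R_{ab}k^ak^b=R_{00}+R_{nn}+2k_nR_{0n}+2\varepsilon(R_{0A}+k_nR_{nA})y^A+\varepsilon^2\big(R_{AB}y^Ay^B-R_{nn}|y|^2\big).
$$

Substituting (A3)–(A6) and $F''=16\pi\tau\zeta''$ yields (6.5). No property of $\zeta$ other than $F>0$ has been used.

By (A1) and (A2), each coefficient in the last display is a power of $\varepsilon$ times a smooth function of $\varepsilon,s,x,k_n,\zeta,\zeta',\zeta''$. The estimates above and Taylor's theorem therefore show that the coefficients of $E$ are smooth at $\varepsilon=0$.

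## References

[1] K. Lanczos, Ann. Physik **379**, 518 (1924).

[2] W. Israel, Nuovo Cimento B **44**, 1 (1966).

[3] C. Barrabès and W. Israel, Phys. Rev. D **43**, 1129 (1991).

[4] C. Barrabès and P. A. Hogan, *Singular Null Hypersurfaces in General Relativity* (World Scientific, 2003).

[5] P. O. Mazur and E. Mottola, Class. Quantum Grav. **32**, 215024 (2015).

[6] P. Beltracchi, P. Gondolo and E. Mottola, arXiv:2103.05074.

[7] P. Beltracchi, P. Gondolo and E. Mottola, arXiv:2107.00762.

[8] J. P. S. Lemos and O. B. Zaslavskii, arXiv:0811.2778 and arXiv:0901.3860.

[9] C.-S. Chu, arXiv:2608.21178.

[10] M. Blau and M. O'Loughlin, arXiv:1512.02858.

[11] M. Manzano and M. Mars, arXiv:2205.08831; see also arXiv:2309.14874.

[12] H. Maeda, arXiv:2306.07326.

[13] M. Mars, arXiv:1205.1724.

[14] A. Ashtekar, C. Beetle and J. Lewandowski, Class. Quantum Grav. **19**, 1195 (2002).

[15] R. Geroch and J. Traschen, Phys. Rev. D **36**, 1017 (1987).

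[16] L. Andersson, M. Mars and W. Simon, Adv. Theor. Math. Phys. **12**, 853 (2008).

[17] B. O'Neill, *Semi-Riemannian Geometry* (Academic Press, 1983), Chap. 10.

[18] G. J. Galloway, Ann. Henri Poincaré **1**, 543 (2000).

[19] P. Miao, Adv. Theor. Math. Phys. **6**, 1163 (2002).

[20] M. Dunajski and J. Lucietti, arXiv:2306.17512, Sec. 2.

[21] J. Lewandowski and T. Pawłowski, Class. Quantum Grav. **20**, 587 (2003).

[22] L. D. Landau and E. M. Lifshitz, *The Classical Theory of Fields*, 4th ed., §95.
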